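\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Eigenvalue estimates without rearrangement]{Magnetic eigenvalue estimates without rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A short proof is given of the Frank--Laptev--Molchanov bounds on
  eigenvalue sums of magnetic Schr\"odinger operators, with the same
  constants and hypotheses. Symmetrization and Kato's inequality are
  replaced by the Cauchy--Schwarz inequality and the monotonicity of a
  Wronskian.
\end{abstract}

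\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and main result}

This note concerns upper bounds on sums of eigenvalues in terms of the
lowest eigenvalue alone. For the Dirichlet Laplacian they were found in
two steps. Laptev \cite{L} estimated such sums by the lowest eigenvalue
and the maximum of the ground state. Hermi \cite{H} then eliminated
the maximum by means of a sharp inequality of Chiti \cite{Ch1,Ch2},
which brings in the constant
\begin{equation}\label{eq:hd}
  H_d := \frac{2d}{j_\nu^2\, J_{\nu+1}^2(j_\nu)},
  \qquad \nu:=\frac{d-2}2 .
\end{equation}
As usual, $j_\nu$ is the first positive zero of the Bessel function
$J_\nu$.

Frank, Laptev and Molchanov \cite{FLM} showed that Hermi's bounds
persist in the following setting. Let $d\geq2$, let $\Omega\subset\R^d$
be a domain of finite measure, and suppose that
$A\in L_{2,loc}(\Omega,\R^d)$ and $0\leq V\in L_{1,loc}(\Omega)$. Write
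$\nabla_A:=\nabla-iA$ and let $H$ be the operator in $L_2(\Omega)$
associated with the closure of the form
\begin{equation*}
  h[u] := \int_\Omega \left(|\nabla_A u|^2+V|u|^2\right)dx,
  \qquad u\in C_0^\infty(\Omega).
\end{equation*}
The resolvent of $H$ is assumed to be compact, and
$0<\lambda_1\leq\lambda_2\leq\ldots$ are the eigenvalues, counted with
multiplicity. The result is \cite[Theorem 1.1]{FLM}.

\begin{theorem}\label{main}
  For all $\lambda\geq0$ and all $k\in\N$,
  \begin{align}
    \sum_j (\lambda-\lambda_j)_+
    &\geq \frac2{d+2}\, H_d^{-1} \lambda_1^{-d/2}
      (\lambda-\lambda_1)_+^{1+d/2}, \label{eq:main}\\
    \sum_{j=1}^k (\lambda_j-\lambda_1)
    &\leq \frac d{d+2}\, H_d^{2/d} \lambda_1 k^{1+2/d}.
      \label{eq:mainsum}
  \end{align}
\end{theorem}

Most of the work in \cite{FLM} goes into the magnetic version of Chiti's
inequality. Kato's inequality, the coarea formula and the isoperimetric
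inequality give an integro-differential inequality for the rearranged
eigenfunction. The latter is then compared with the ground state of a
ball, using the diamagnetic and Faber--Krahn inequalities and a trial
function glued together from the two. Rearrangement remains the standard
approach even for $A\equiv0$; see \cite[Section 2.2]{Am} for a recent
account.

Our purpose is to prove Theorem \ref{main} without any of these tools.
The proof rests on one observation. Extend an eigenfunction $\omega$
with eigenvalue $\lambda$ by zero and convolve $|\omega|^2$ with a
Gaussian. Then the square root $f$ of the result satisfies
$-\Delta f\leq\lambda f$ \emph{on all of} $\R^d$. The potentials and the
boundary have disappeared, $f$ is smooth, and the sharp constant can be
read off from the spherical means of $f$. No regularity theory is
needed. Apart from basic real analysis and the spectral theorem we quote
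only textbook formulas for $J_\nu$. The argument uses neither that
$\Omega$ is connected nor that its measure is finite.

The individual devices have a history. M.~and T.~Hoffmann-Ostenhof
\cite{HO} discovered that the square root of a one-electron density is a
subsolution of a Schr\"odinger equation. Lemma \ref{subsolution} adapts
their argument, with the convolution taking the place of the integration
over the other electrons. The mean value inequality for subsolutions of
the Helmholtz equation is known; see, e.g.,
\cite[Proposition A.3]{KLSS}. Spherical means were used to bound
Laplace eigenfunctions, with unspecified constants, by Grieser
\cite[Section 2.4]{G} on balls contained in the domain and by Mart\'inez
\cite{M} on manifolds. What we have not found in the literature is that
these ideas together give Chiti's sharp bound, for an arbitrary domain
and with singular potentials. The passage from that bound to eigenvalue
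sums is a known argument, which we include in full.

Finally we mention a different approach, through commutator identities;
see \cite{HH1,HS}. For the Dirichlet Laplacian, Harrell and Hermi
\cite{HH1} bound the left side of \eqref{eq:main} from below by
$4d^{d/2}(d+4)^{-1-d/2}\lambda_1^{-d/2}\lambda^{1+d/2}$ when
$\lambda\geq(1+4/d)\lambda_1$. This is stronger than \eqref{eq:main},
for instance, if $d=2$ or $3$. To reach Theorem \ref{main} in this way
one needs the magnetic sum rules, a differential inequality for Riesz
means, a separate argument for small $\lambda$, and a comparison of the
resulting constant with \eqref{eq:hd} in every dimension. In the proof
below $H_d$ appears directly, and \eqref{eq:main} and \eqref{eq:mainsum}
are two cases of one inequality.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main}}

\subsection{Main ingredients}

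We use two propositions, which are proved in Sections \ref{sec:sums} and
\ref{sec:eigenfunction}. We write $v_d=\pi^{d/2}/\Gamma(1+d/2)$ for the
volume of the unit ball, so that $|\Sph^{d-1}|=dv_d$.

\begin{proposition}\label{sums}
  Suppose that $H\omega=\lambda_1\omega$, that $\|\omega\|_2=1$ and that
  $\omega$ is bounded. Then for all $\lambda,\rho\geq0$
  \begin{equation*}
    v_d\,\rho^d\left(\lambda-\lambda_1-\frac d{d+2}\,\rho^2\right)
    \leq (2\pi)^d\|\omega\|_\infty^2\sum_j(\lambda-\lambda_j)_+ .
  \end{equation*}
\end{proposition}

This is Laptev's inequality \cite{L} before optimization in $\rho$. For
the Laplacian it appears in this form in \cite[Section 3]{HH2}. The
second ingredient is the magnetic version of Chiti's inequality.

\begin{proposition}\label{chiti}
  Suppose that $H\omega=\lambda\omega$ and $\|\omega\|_2=1$. Then
  $\omega$ is bounded and
  \begin{equation}\label{eq:chiti}
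    (2\pi)^d\|\omega\|_\infty^2\leq v_d H_d\,\lambda^{d/2}.
  \end{equation}
\end{proposition}

Equality holds for the ground state of the Laplacian in a ball. In
\cite[Proposition 2.2]{FLM} the maximum is compared with every
$L_p$-norm. We treat $p=2$, the only case that enters
Theorem \ref{main}.

\subsection{Proof of the main result}

Applied to a normalized ground state, the two propositions give
\begin{equation}\label{eq:master}
  \rho^d\left(\lambda-\lambda_1-\frac d{d+2}\,\rho^2\right)
  \leq H_d\,\lambda_1^{d/2}\sum_j(\lambda-\lambda_j)_+,
  \qquad \lambda,\rho\geq0 .
\end{equation}
For $\rho^2=(\lambda-\lambda_1)_+$ this is \eqref{eq:main}. For
$\lambda=\lambda_k$ and $\rho^d=kH_d\lambda_1^{d/2}$ it reads
\begin{equation*}
  k\left(\lambda_k-\lambda_1
  -\frac d{d+2}\,H_d^{2/d}\lambda_1k^{2/d}\right)
  \leq\sum_{j=1}^k(\lambda_k-\lambda_j),
\end{equation*}
which is \eqref{eq:mainsum} after cancelling $k\lambda_k$. \qed

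%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The bound on eigenvalue sums}\label{sec:sums}

We first record the product rule in the form domain $\Q$ of $H$. If
$u\in\Q$ and if $\chi\in C^\infty(\R^d)$ is bounded with bounded
gradient, then
\begin{equation}\label{eq:product}
  \chi u\in\Q,\qquad \nabla_A(\chi u)=\chi\nabla_Au+u\nabla\chi .
\end{equation}
This is clear for $u\in C_0^\infty(\Omega)$ and follows in general by
taking limits, since convergence in $\Q$ means convergence of $u$,
$\nabla_Au$ and $V^{1/2}u$ in $L_2$.

\begin{proof}[Proof of Proposition \ref{sums}]
  We take the trial functions $\theta_\xi(x):=e^{i\xi\cdot x}\omega(x)$
  of \cite{L} and average over a ball of frequencies, in the manner of
  Kr\"oger \cite{K}; see also \cite{EHIS}. One has
  $\|\theta_\xi\|_2=1$ and, by \eqref{eq:product},
  \begin{equation*}
    h[\theta_\xi]=\lambda_1+|\xi|^2+b\cdot\xi,
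    \qquad b:=2\im\int_\Omega\overline\omega\,\nabla_A\omega\,dx .
  \end{equation*}
  Expansion in an orthonormal basis with $Hu_j=\lambda_ju_j$ gives
  \begin{equation*}
    \lambda-\lambda_1-|\xi|^2-b\cdot\xi
    =\sum_j(\lambda-\lambda_j)|(\theta_\xi,u_j)|^2
    \leq\sum_j(\lambda-\lambda_j)_+|(\theta_\xi,u_j)|^2 .
  \end{equation*}
  Integrate over $\{|\xi|<\rho\}$. The odd term $b\cdot\xi$ drops out,
  and the left side becomes
  $v_d\rho^d(\lambda-\lambda_1-\frac d{d+2}\rho^2)$. On the right side
  use Plancherel's theorem:
  \begin{equation*}
    \int_{\R^d}|(\theta_\xi,u_j)|^2\,d\xi
    =(2\pi)^d\|\omega\overline{u_j}\|_2^2
    \leq(2\pi)^d\|\omega\|_\infty^2 . \qedhere
  \end{equation*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The eigenfunction estimate}\label{sec:eigenfunction}

\subsection{Proof of Proposition \ref{chiti}}

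We extend $\omega$ and $\nabla_A\omega$ by zero to $\R^d$ and put, for
$\epsilon>0$,
\begin{equation*}
  \eta(x):=(\pi\epsilon)^{-d/2}e^{-|x|^2/\epsilon},
  \qquad f:=\left(\eta*|\omega|^2\right)^{1/2}.
\end{equation*}
The function $f$ is strictly positive and smooth, and
$\int_{\R^d}f^2\,dx=1$.

\begin{lemma}\label{subsolution}
  One has $\Delta f+\lambda f\geq0$ everywhere in $\R^d$.
\end{lemma}

We postpone the proof to the next subsection and first deduce
\eqref{eq:chiti}. Fix $x\in\R^d$ and let $m(r)$ be the mean of $f$ over
the sphere of radius $r$ about $x$. By the divergence theorem,
$dv_d\,r^{d-1}m'(r)=\int_{|y-x|<r}\Delta f\,dy$. Differentiating in $r$
and using the lemma we get
\begin{equation}\label{eq:radial}
  (r^{d-1}m')'\geq-\lambda\,r^{d-1}m .
\end{equation}
By Bessel's equation and the power series of $J_\nu$
\cite[(9.1.1), (9.1.10)]{AS}, the function
\begin{equation*}
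  z(r):=2^\nu\,\Gamma(d/2)\,(\sqrt\lambda\,r)^{-\nu}
  J_\nu(\sqrt\lambda\,r)
\end{equation*}
satisfies \eqref{eq:radial} with equality and is smooth up to $r=0$,
with $z(0)=1$. It is positive for $r<R:=j_\nu/\sqrt\lambda$. The
Wronskian $W:=r^{d-1}(m'z-mz')$ vanishes at $r=0$, and
\begin{equation*}
  W'=z\,(r^{d-1}m')'-m\,(r^{d-1}z')'\geq0\qquad\text{on }(0,R).
\end{equation*}
Thus $W\geq0$, which means that $m/z$ is non-decreasing. Hence
$m\geq f(x)z$ on $(0,R)$. Since the spherical mean of $f^2$ is at least
$m^2$, it follows that
\begin{equation}\label{eq:pointwise}
  1=\int_{\R^d}f^2\,dy
  \geq dv_d\int_0^Rm^2\,r^{d-1}\,dr
  \geq f(x)^2\,dv_d\int_0^Rz^2\,r^{d-1}\,dr .
\end{equation}
Lommel's integral \cite[(11.4.5)]{AS} states that
$\int_0^{j_\nu}J_\nu^2(s)\,s\,ds=\frac12j_\nu^2J_{\nu+1}^2(j_\nu)$, and
this equals $d/H_d$. Therefore
\begin{equation*}
  dv_d\int_0^Rz^2\,r^{d-1}\,dr
  =\frac{2^{d-2}d^2\,\Gamma(d/2)^2\,v_d}{H_d\,\lambda^{d/2}}
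  =\frac{(2\pi)^d}{v_dH_d\,\lambda^{d/2}},
\end{equation*}
where we used $d\,\Gamma(d/2)\,v_d=2\pi^{d/2}$. So \eqref{eq:pointwise}
says that
\begin{equation*}
  (2\pi)^d\left(\eta*|\omega|^2\right)(x)\leq v_dH_d\,\lambda^{d/2}
  \qquad\text{for all }x\in\R^d\text{ and }\epsilon>0 .
\end{equation*}
As $\epsilon\to0$ one has $\eta*|\omega|^2\to|\omega|^2$ in $L_1(\R^d)$,
hence almost everywhere along a subsequence, and \eqref{eq:chiti}
follows. \qed

\subsection{Proof of Lemma \ref{subsolution}}

Put
\begin{equation*}
  P:=\re(\overline\omega\,\nabla_A\omega)\in L_1(\R^d,\R^d),
  \qquad G:=\eta*|\nabla_A\omega|^2 .
\end{equation*}
Since $A$ is real, every $u\in C_0^\infty(\Omega)$ satisfies
$\nabla|u|^2=2\re(\overline u\,\nabla_Au)$ on $\R^d$. If $u\to\omega$ in
$\Q$, then $|u|^2\to|\omega|^2$ and $\re(\overline u\,\nabla_Au)\to P$
in $L_1(\R^d)$. Hence $\nabla|\omega|^2=2P$ in the sense of
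distributions on the whole of $\R^d$. (This is where the Dirichlet
condition enters.) Convolution with $\eta$ gives
\begin{equation}\label{eq:gradient}
  f\,\nabla f=\eta*P .
\end{equation}
By the Cauchy--Schwarz inequality $|\eta*P|^2\leq f^2G$, and so
\begin{equation}\label{eq:cs}
  |\nabla f|^2\leq G .
\end{equation}

Next fix $x\in\R^d$ and let $\chi(y):=\eta(x-y)$. By \eqref{eq:product}
we may test the equation $H\omega=\lambda\omega$ with $\chi\omega$. The
real part of the resulting identity is
\begin{equation*}
  \lambda\int_\Omega\chi|\omega|^2\,dy
  =\int_\Omega\chi\left(|\nabla_A\omega|^2+V|\omega|^2\right)dy
  +\int_\Omega\nabla\chi\cdot P\,dy .
\end{equation*}
The left side is $\lambda f(x)^2$, and the last integral is
$-\nabla\cdot(\eta*P)(x)$. Using in turn $V\geq0$, \eqref{eq:gradient}
and \eqref{eq:cs}, we conclude that
\begin{equation*}
  \lambda f^2\geq G-\nabla\cdot(\eta*P)
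  =G-|\nabla f|^2-f\Delta f\geq-f\Delta f .
\end{equation*}
Division by $f>0$ proves the lemma. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
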